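\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Th}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Ex}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{A short proof of Dloussky's discriminant formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rational curves of a minimal surface containing a global spherical shell are encoded by a cyclic sequence of integers $\s$. Dloussky proved that the discriminant of their quadratic form is the square of an explicit polynomial in the lengths of the singular subsequences of $\s$. We give a short proof which treats all configurations at once and uses only elementary properties of determinants. A telescoping sum factors the matrix as $L^{T}L$, row additions in $L$ remove the $(-2)$-curves, and the expansion of the remaining determinant is the required polynomial, up to sign.
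\end{abstract}

\tableofcontents

\section{Introduction}
We consider the normal singularities, cusps among them, which arise when the rational curves of a minimal surface $S$ with a global spherical shell \cite{K} are contracted. The intersection matrices of these curves are known \cite{N,D1}: they are the matrices $-M(\s)$, where $\s$ is a cyclic sequence made of singular sequences, of lengths $k_0,\ldots,k_{N-1}$, and of regular sequences, whose positions form a subset $A$ of $\Z/N\Z$. The main theorem of Dloussky's article \cite{D3} asserts that $\det M(\s)=P_A(k_0,\ldots,k_{N-1})^2$ for an explicit polynomial $P_A$.

The proof in \cite{D3} is indirect. An induction on pieces of the dual graph shows that $\det M(\s)$ is a polynomial in the lengths. Its values are squares because $\s$ is realized by a surface, whose intersection form is unimodular, and a theorem on polynomials with square values then provides a polynomial square root. This root is identified by an axiomatic characterization of the family $(P_A)$ and a case analysis of cycles and branches. We know of no other proof of the full statement. When there is at least one branch, the value of the determinant can also be reached through the normal forms of contracting germs: Favre \cite{F} expresses it by an exponent of the germ (see \cite[\S4.4]{D3}), and this exponent is related to $\s$ in \cite{OT,FP,D4,P}.

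In this article we compute the square root itself, as the determinant of a matrix $L$ such that $M(\s)=L^{T}L$. The argument needs no surface, no germ, no arithmetic and no description of the cycles and branches, and it has no induction.

Its ingredients have precedents. A decomposition of the form into squares goes back to \cite{D1}, as is recalled in \cite{D3}. Our $L$ is the periodic version of the classical proximity matrix of a sequence of blowing-ups; it corresponds to writing the curves in a Donaldson basis, as in \cite{D2,D5}. We therefore claim no novelty for the factorization, which we check in a few lines. The three-term expressions in our reduction lemma are a cyclic variant of the recurrence for continuants, which Fujiki and Pontecorvo \cite[Cor.~2.7]{FP} met in computing the anticanonical class. The expansion of a determinant along the cycles of a graph is classical \cite{H}, and so is Euler's rule for continuants, with its cyclic version \cite{CO} and its reading in terms of tilings \cite{BQ}. Our contribution is the observation that $L$ reduces to a matrix of order $N$ whose cycle expansion is the definition of $P_A$.

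Section numbers of \cite{D3} refer to the arXiv version of December 2007.

\section{Preliminaries}
\subsection{Singular and regular sequences}
\begin{Def}
For $k\ge1$ and $m\ge 1$, the {\bf singular sequence} $s_k$ and the {\bf regular sequence} $r_m$ are
$$s_k=(k+2,\underbrace{2,\ldots,2}_{k-1}),\qquad r_m=(\underbrace{2,\ldots,2}_{m}).$$
We let $r_0$ be the empty sequence.
\end{Def}
Throughout, $\s$ is a cyclic concatenation of $N\ge1$ singular sequences and of some regular ones. Reading it from its first singular sequence, we write
$$\s=(a_0,\ldots,a_{n-1})=s_{k_0}r_{m_0}\,s_{k_1}r_{m_1}\cdots s_{k_{N-1}}r_{m_{N-1}},\qquad k_j\ge1,\quad m_j\ge0.$$
The singular sequences which are followed by a regular one are recorded by
$$A(\s)=\{j\in\Z/N\Z\mid m_j\ge1\}.$$

\subsection{The intersection matrix}
The dual graph of $\s$ has vertex set $\Z/n\Z$ and, for each $i$, one edge joining $i$ to $i+a_i-1$ (\cite[\S2.3]{D3}, \cite[\S6]{OT}). Double edges and loops may occur; a loop stands for a node of a curve and lowers the diagonal entry $a_i$ by $2$. In other words:
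\begin{Def}
$M(\s)$ is the symmetric matrix of the quadratic form
$$q_\s(x)=\sum_{i\in\Z/n\Z}\bigl(a_ix_i^2-2x_ix_{i+a_i-1}\bigr).$$
\end{Def}
The choice of another starting point in $\s$ permutes the variables and does not affect $\det M(\s)$.
\begin{Rem}{\rm
This is the matrix described entry by entry in \cite[\S2.4]{D3}, nodal curves being treated as in the examples of that article: the edges are determined by the $a_i$ rather than by the lowered diagonal entries, and $M(s_1)=(1)$.}
\end{Rem}

\section{The discriminant formula}
\subsection{The polynomials $P_A$}
\begin{Def}
Let $N\ge1$ and $A\subset\Z/N\Z$. For $j\in\Z/N\Z$ put
$$G_j=\{j\}\quad\hbox{if } j\in A,\qquad G_j=\{j,j+1\}\quad\hbox{if } j\notin A.$$
A proper subset $B\subsetneq\Z/N\Z$ is {\bf allowed} if it is a disjoint union, possibly empty, of sets $G_j$. Writing $\mathcal P_A$ for the set of allowed subsets, we put
$$P_A(X_0,\ldots,X_{N-1})=\sum_{B\in\mathcal P_A}\ \prod_{i\notin B}X_i.$$
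\end{Def}
\begin{Ex}\label{expol}{\rm
For $N=3$ and $A=\{0\}$ the allowed subsets are $\emptyset$, $\{0\}$, $\{1,2\}$ and $\{2,0\}$, so
$$P_{\{0\}}=X_0X_1X_2+X_1X_2+X_0+X_1.$$}
\end{Ex}
\begin{Rem}{\rm
These are the polynomials of \cite[\S4.1]{D3}. There $\Z/N\Z$ is cut after each element of $A$, and the generating pairs consist of two consecutive elements of one piece: they are the pairs $\{j,j+1\}$ with $j\notin A$. (For $A=\{a\}$ the only piece is the interval from $a+1$ to $a$, whose ends do not count as consecutive.) The last term of Example \ref{expol} is misprinted there as $X_2$; indeed a direct computation gives $\det M(s_1r_1s_1s_2)=36=P_{\{0\}}(1,1,2)^2$.}
\end{Rem}

\subsection{Main result}
\begin{Th}[Main theorem; Dloussky \cite{D3}]\label{main}
Let $N\ge1$ and $\s=s_{k_0}r_{m_0}\cdots s_{k_{N-1}}r_{m_{N-1}}$, with all $k_j\ge1$ and all $m_j\ge0$. Then, for $A=A(\s)$,
$$\det M(\s)=P_A(k_0,\ldots,k_{N-1})^2.$$
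\end{Th}
\begin{Cor}[\cite{D3}]
Let $S$ be a minimal surface with a global spherical shell whose $n=b_2(S)$ rational curves have intersection matrix $-M(\s)$, with $\s$ as above. These curves span a sublattice of index $P_{A(\s)}(k_0,\ldots,k_{N-1})$ in $H_2(S,\Z)\simeq\Z^n$.
\end{Cor}
{\bf Proof}: This number is at least $k_0\cdots k_{N-1}>0$, so the sublattice has rank $n$. As $H_2(S,\Z)$ is unimodular, the square of the index is $\det M(\s)$.\hfill$\Box$

\section{Proof of the main theorem}
{\bf Sketch of proof}: 1) We write $q_\s$ as the sum of the squares of $n$ linear forms $\ell_t$.\\
2) We add up the forms between two successive entries $a_i>2$. Only the $N$ variables attached to these entries survive.\\
3) We expand the resulting determinant of order $N$.

For example, if $\s=s_1s_2r_1=(3,4,2,2)$, then $q_\s=\ell_1^2+\ell_2^2+\ell_3^2+\ell_4^2$ with
$$\ell_1=x_1-x_0,\quad \ell_2=x_2-x_1-x_0,\quad \ell_3=x_3-x_2-x_1,\quad \ell_4=x_0-x_3-x_1.$$
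The forms $\ell_2+\ell_3+\ell_4=-3x_1$ and $\ell_1=x_1-x_0$ have determinant $-3$, and $\det M(\s)=9$. Here $P_{\{1\}}=X_0X_1+X_0$ does take the value $3$ at $(1,2)$.

\subsection{Expression of the form by squares}
We extend $a_i$ and $x_i$ to all $i\in\Z$ with period $n$, and $k_j$, $m_j$ to all $j\in\Z$ with period $N$. The indices $i$ such that $a_i>2$ are the integers $h_j$, $j\in\Z$, given by
$$h_0=0,\qquad h_{j+1}=h_j+k_j+m_j.$$
Thus $a_{h_j}=k_j+2$ and $h_{j+N}=h_j+n$. Put
$$y_j=x_{h_j},\qquad J_j=\{h_j+2,\ldots,h_j+k_j+1\}.$$
The interval $J_j$ has $k_j$ elements, and these intervals are pairwise disjoint since $h_{j+1}\ge h_j+k_j$. We may therefore define, for $t\in\Z$,
$$\ell_t=\begin{cases}x_t-x_{t-1}-y_j&\text{if } t\in J_j,\\ x_t-x_{t-1}&\text{if $t$ lies in no $J_j$.}\end{cases}$$
We have $\ell_{t+n}=\ell_t$. Let $L$ be the matrix, indexed by $\Z/n\Z$, whose row $t$ consists of the coefficients of $\ell_t$.

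\begin{Lem}\label{squares}
$q_\s=\sum_{t\in\Z/n\Z}\ell_t^2$, that is, $M(\s)=L^{T}L$.
\end{Lem}
{\bf Proof}: We sum over the period $2\le t\le n+1$, which contains $J_0,\ldots,J_{N-1}$ and meets no other $J_j$. The differences $x_t-x_{t-1}$ telescope on each $J_j$, so
$$\sum_t\ell_t^2=\sum_{i\in\Z/n\Z}\bigl(2x_i^2-2x_ix_{i+1}\bigr)+\sum_{j=0}^{N-1}\Bigl(k_jy_j^2-2y_j\bigl(x_{h_j+k_j+1}-x_{h_j+1}\bigr)\Bigr).$$
If $a_i=2$, the $i$-th term of the first sum is the $i$-th term of $q_\s$. If $i=h_j$, it combines with the $j$-th term of the second sum into $(k_j+2)x_i^2-2x_ix_{i+k_j+1}$, which is again the $i$-th term of $q_\s$.\hfill$\Box$

\subsection{The reduction lemma}
Let $\Gamma_A$ be the directed graph on $\Z/N\Z$ in which two arrows leave each vertex $j$:
\begin{itemize}
\item an arrow $u_j$ of weight $X_j$, going to $j+1$;
\item an arrow $g_j$ of weight $1$, going to $j+1$ if $j\in A$ and to $j+2$ if $j\notin A$.
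\end{itemize}
Loops and parallel arrows are kept. Let $W=W(X_0,\ldots,X_{N-1})$ be the matrix of order $N$ whose entry $(i,j)$ is the sum of the weights of the arrows from $j$ to $i$.

\begin{Lem}[Reduction lemma]\label{reduction}
$\det L=\det\bigl(I-W(k_0,\ldots,k_{N-1})\bigr)$.
\end{Lem}
{\bf Proof}: Let $\e_j=1$ if $j\in A$ and $\e_j=0$ otherwise. The interval $J_j$ runs from $h_j+2$ to $h_{j+1}+1-m_j$. Hence the interval $h_j<t\le h_{j+1}$ contains $k_j-1+\e_j$ elements of $J_j$, contains $1-\e_{j-1}$ elements of $J_{j-1}$, and meets no other $J_i$. The differences $x_t-x_{t-1}$ add up on it to $y_{j+1}-y_j$, so
$$\sum_{h_j<t\le h_{j+1}}\ell_t=y_{j+1}-(k_j+\e_j)\,y_j-(1-\e_{j-1})\,y_{j-1}.$$
The right-hand side is row $j+1$ of $I-W(k_0,\ldots,k_{N-1})$ applied to $(y_0,\ldots,y_{N-1})$.

For $j=0,\ldots,N-1$, replace the row $\ell_{h_{j+1}}$ of $L$ by this sum; the determinant does not change. Order rows and columns by taking first $h_0,\ldots,h_{N-1}$, then the remaining indices $t\in\{1,\ldots,n-1\}$ increasingly. The matrix becomes
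$$\begin{pmatrix}I-W(k_0,\ldots,k_{N-1})&0\\ \ast&U\end{pmatrix}.$$
When all the $y_j$ are set to zero, a remaining row $\ell_t$ becomes $x_t-x_{t-1}$ or $x_t$. So the (possibly empty) block $U$ is triangular with diagonal entries $1$.\hfill$\Box$

\subsection{Relation between cycles and allowed subsets}
\begin{Lem}\label{cycles}
$\det(I-W)=-P_A$ in $\Z[X_0,\ldots,X_{N-1}]$.
\end{Lem}
{\bf Proof}: We have $\det(I-W)=\sum_V(-1)^{|V|}\det W_V$, where $W_V$ is the principal submatrix on $V\subset\Z/N\Z$, and a permutation of $V$ with $c$ cycles has sign $(-1)^{|V|-c}$. This gives the usual expansion
$$\det(I-W)=\sum_F(-1)^{c(F)}w(F),\leqno{(\ast)}$$
where $F$ runs over the families of pairwise vertex-disjoint simple directed cycles of $\Gamma_A$, $c(F)$ is the number of cycles, and $w(F)$ is the product of the weights of the arrows.

a) The families which contain no arrow $u_j$, including the empty one, contribute $\det(I-W(0))$. This is zero, because every column of $W(0)$ has sum $1$.

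b) Draw each arrow as a positively oriented arc, of length $1$ or $2$, on the circle $\mathbb R/N\Z$, and say that it {\bf covers} $i$ if it runs over $[i,i+1]$. Thus $u_j$ covers $j$, and $g_j$ covers the elements of $G_j$. Suppose that $F$ contains some $u_j$. Any other arrow covering $j$ starts at $j$ or ends at $j+1$, so it is not in $F$. But every cycle makes at least one turn round the circle, and covers $j$ once at each turn. Hence $F$ is a single cycle making exactly one turn, and it covers each index exactly once. It follows that the proper subset
$$B(F)=\{i\mid u_i\notin F\}$$
is the disjoint union of the $G_i$ with $g_i\in F$. So $B(F)$ is allowed, and the term of $F$ in $(\ast)$ is $-\prod_{i\notin B(F)}X_i$.

c) Each allowed subset $B$ comes from exactly one such $F$. For existence, partition $B$ into sets $G_i$. The corresponding arrows $g_i$ and the arrows $u_i$, $i\notin B$, cover each index once, so they fit end to end into a cycle $F$ with $B(F)=B$. For uniqueness, choose $j\notin B$. The cycle must pass through $j$, and must leave each vertex $i$ that it reaches by $u_i$ if $i\notin B$ and by $g_i$ if $i\in B$.

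Therefore $(\ast)$ equals $-\sum_{B\in\mathcal P_A}\prod_{i\notin B}X_i=-P_A$.\hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{main}}: By Lemmas \ref{squares}, \ref{reduction} and \ref{cycles},
$$\det M(\s)=(\det L)^2=\Bigl(\det\bigl(I-W(k_0,\ldots,k_{N-1})\bigr)\Bigr)^2=P_A(k_0,\ldots,k_{N-1})^2.\eqno{\Box}$$

\end{document}
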